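\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\def\HH{\mathcal{H}}
\def\LL{\mathcal{L}}
\def\tr{\operatorname{tr}}
\def\slk{\operatorname{sl}}
\def\bc{b_{\rm cab}}
\numberwithin{equation}{section}

\begin{document}

\title{The Braid Index Of Alternating Links Is Not Detected By Cabling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The standard lower bound for the braid index of a link is the Morton--Franks--Williams (MFW) inequality. When it is not sharp, the standard remedy is to apply it to a cable of the link. Murasugi conjectured that the inequality is sharp for alternating links. This holds for several large families, although Murasugi and Przytycki found counterexamples. We show that failure is the rule, and that no cabling repairs it. For all but an exponentially small proportion of the reduced prime alternating diagrams with $c$ crossings, oriented at random, the MFW bounds obtained from all cables fall short of the braid index by at least $\varepsilon c$, where $\varepsilon>0$ is an absolute constant. We also construct prime alternating knots with such a linear gap. The cause is local: there is an alternating tangle, each copy of which lowers every cabled bound by one relative to the braid index, whatever the rest of the link may be. The proof combines a degree estimate in Hecke algebras with a decomposition of transverse links along convex Conway spheres.
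\end{abstract}

\maketitle

\section{Introduction}

The crossing number and the genus of an alternating link can be read from a reduced alternating diagram, and in both cases a link polynomial certifies the answer. It has long been hoped that the same would be true of the {\em braid index} $b(L)$, the least number of strands in a closed braid representing the oriented link $L$. The natural certificate is the HOMFLY polynomial $P(L,z,a)$. Put
$$\mathrm{MFW}(L)=\tfrac12\,(a\mbox{-span of }P(L,z,a))+1 .$$
Morton \cite{Mo} and Franks and Williams \cite{FW} proved that $\mathrm{MFW}(L)\le b(L)$.

Murasugi \cite{Mu} proved equality for 2-bridge links and fibered alternating links, and conjectured it for all alternating links. Diao, Hetyei and Liu \cite{DHL} proved it for alternating diagrams in which no two Seifert circles share exactly one crossing. With Ernst they extended this to further families, including all alternating Montesinos links \cite{DEHL}. See also \cite{Al,St2}. On the other hand, Murasugi and Przytycki \cite{MP} found an alternating link with 15 crossings and an alternating knot with 18 crossings for which the inequality is strict. For general knots the deficit can be arbitrarily large \cite{Ka}.

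There is a well-established way to deal with such exceptions, going back to Morton and Short \cite{MS}; see also \cite{St1,Wu}. An {\em $N$-cable} of $L$ is a link $L'$ obtained by replacing each component of $L$ by an arbitrary closed $N$-strand braid in its tubular neighborhood. Clearly $b(L')\le Nb(L)$, so
$$\bc(L):=\sup\Big\{\frac{\mathrm{MFW}(L')}{N}\ :\ N\ge1,\ L'\mbox{ an $N$-cable of }L\Big\}\le b(L).$$
Cabling determines the braid index exactly when $\bc(L)>b(L)-1$. One could therefore still hope that the HOMFLY polynomial settles the braid index of most alternating links, and that cabling settles the rest. Our main result says that both hopes fail.

\begin{theorem}\label{main}
There are constants $\varepsilon>0$ and $\theta<1$ with the following property. Choose a reduced prime alternating diagram with $c$ crossings uniformly at random, and orient its components independently at random. If $c$ is large enough, then with probability at least $1-\theta^c$ the resulting link $L$ satisfies
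$$\mathrm{MFW}(L)\le\bc(L)\le b(L)-\varepsilon c .$$
\end{theorem}

The phenomenon does not depend on having several components.

\begin{theorem}\label{knots}
For every odd $k\ge3$ there is a prime alternating knot $K$ with at most $31k+4$ crossings such that $\bc(K)\le b(K)-k/2$.
\end{theorem}

We know of no earlier alternating link for which all cables were shown to fail. Murasugi and Przytycki \cite{MP} also conjectured that $b(L)=s(D)-\mathrm{ind}(D)$ for an alternating diagram $D$ of $L$, where $s(D)$ is the number of Seifert circles and $\mathrm{ind}(D)$ is their graph index. We neither prove nor disprove that conjecture. Our results show that the MFW inequality, however it is cabled, cannot prove it even for a typical diagram.

The proofs have three parts. They concern a small configuration of Seifert circles which we call a tripod. First, each tripod in a diagram costs the cabled MFW bound at least $3/2$, uniformly in the cable. Second, a tripod on its own saves only one strand. Third, this discrepancy persists inside an arbitrary link, even though we do not know the braid index of that link. This is where contact topology is used.

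Section~\ref{s2} recalls the tools. Sections~\ref{s3}, \ref{s4} and \ref{s5} contain the three parts just described. The theorems are proved in Section~\ref{s6}, and Section~\ref{s7} gives an explicit family and a question.

\section{The HOMFLY polynomial, tangles and transverse links}\label{s2}

We normalize $P$ by $aP(D_+)-a^{-1}P(D_-)=zP(D_0)$ and $P(\mbox{unknot})=1$. Put $\delta=(a-a^{-1})/z$. For a framed link $L$ let $w(L)$ be the sum of all entries of its linking matrix. Diagrams carry the blackboard framing, so $w$ is the writhe. We work with
$$H(L)=a^{w(L)}\,\delta\, P(L).$$
Thus $H(D_+)-H(D_-)=zH(D_0)$, a negative curl contributes $a^{-1}$, and a split trivial circle contributes $\delta$. Throughout, $\deg$ denotes the highest power of $a$. Morton's inequality \cite{Mo} says that all powers of $a$ in $H(D)$ lie between $-s(D)$ and $s(D)$.

A cable of a framed link is given the parallel framing. If one twist is added to the framing of $L$ and the unframed $N$-cable $L'$ is kept fixed, then $H(L')$ is multiplied by $a^N$. So only the total framing $w(L)$ matters.

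An {\em $n$-tangle} has $n$ strands entering at the bottom of a box and $n$ leaving at the top. Modulo the relations above, $n$-tangles form the algebra $\HH_n[a^{\pm1}]$, where $\HH_n$ is the Hecke algebra, spanned by the $n$-braids \cite{MT}. We take coefficients in $\mathbb{Q}(q)$ with $z=q-q^{-1}$. Write $g_i=\sigma_i^{-1}$ for the negative generators and $\zeta=-z$, so that
$$g_i=g_i^{-1}+\zeta,\qquad \HH_{n+1}=\HH_n+\HH_ng_n\HH_n=\HH_n+\HH_ng_n^{-1}\HH_n .$$
Closing the last strand defines a map $\tr:\HH_{n+1}[a^{\pm1}]\to\HH_n[a^{\pm1}]$ of $\HH_n$-bimodules. It satisfies $\tr(1)=\delta$, $\tr(g_n^{\pm1})=a^{\mp1}$, and $\tr(g_n^{-1}xg_n)=\tr(x)$ for $x\in\HH_n$, where on the right the $n$-th strand is closed.

\begin{lemma}\label{dual}
For $Y\in\HH_n[a^{\pm1}]$ we have $\deg Y=\max_\beta\deg H(\widehat{Y\beta})-n$, where $\beta$ runs over the $n$-braids and the hat denotes closure.
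\end{lemma}

\begin{proof}
For $x\in\HH_n$ we have $H(\hat x)=(a/z)^n\tau(x)+\mbox{lower terms}$, where $\tau(x)$ is the coefficient of $1$ in the basis of negative permutation braids $g_w$. The form $\tau(xy)$ is nondegenerate, since $\tau(g_wg_{w'})$ is $1$ if $w'=w^{-1}$ and $0$ otherwise. Apply this to the leading coefficient of $Y$.
\end{proof}

For a framed transverse link $\LL$ in the standard contact sphere $(S^3,\xi)$ put
$$\rho(\LL)=w(\LL)-\slk(\LL),$$
where $\slk$ is the self-linking number. This is the total number of turns of the framing relative to a nowhere vanishing section of $\xi$. Hence $\rho$ is additive over sublinks, and $\rho=n$ for a closed $n$-braid. Every transverse link is transversely isotopic to a closed braid \cite{Be}, so
\begin{equation}\label{trMFW}
\deg H(\LL)\le\rho(\LL).
\end{equation}
If $\LL$ represents the framed link of a diagram $D$, then $\rho(\LL)\equiv s(D)\pmod 2$, since both $\slk(\LL)$ and $w(D)-s(D)$ have the parity of the number of components.

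\begin{lemma}\label{gap}
Let $L$ be a framed link. Suppose that $\deg H(L')\le N(\rho(\LL)-\eta)$ for all $N$, all $N$-cables $L'$ of $L$ and all transverse representatives $\LL$ of $L$. Then $\bc(L)\le b(L)-\eta/2$.
\end{lemma}

\begin{proof}
The hypothesis is independent of the framing. Let $\LL$ be a closed braid with $b=b(L)$ strands and the blackboard framing. Then $\rho(\LL)=b$ and $L'$ is a closed $Nb$-braid. So the powers of $a$ in $H(L')$ lie between $-Nb$ and $N(b-\eta)$. Finally, $\mathrm{MFW}(L')$ is half the $a$-span of $H(L')$.
\end{proof}

\section{Tripods and their cables}\label{s3}

\begin{definition}{\em
For $m\ge2$ let $M_m$ be the following alternating diagram with seven Seifert circles and only negative crossings. Inside a circle $v$ place six mutually unnested circles $u_1,r_1,u_2,r_2,u_3,r_3$ in this cyclic order. Join each $u_i$ to $v$ by one crossing, its {\em foot}. Join $r_i$ to $u_i$ by two crossings and to $u_{i+1}$ by $m$ crossings (indices modulo 3). We call the $u_i$ {\em lobes} and the $r_i$ {\em rings}. A {\em tripod} in a diagram is a Seifert circle $v$ whose interior is as in $M_m$. Its exterior is arbitrary.}
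\end{definition}

The link $M_2$ has 15 crossings and four components, three of which are the rings. For odd $m$ the diagram $M_m$ is a knot, and $M_3$ has 18 crossings. These are the numerical data of the examples in \cite{MP}, and we claim no novelty for the diagrams or for the failure of the uncabled MFW inequality on them.

The goal of this section is the following estimate. In it the cable may have arbitrary braids inserted, and the diagram outside the cabled tripods is arbitrary.

\begin{proposition}\label{upper}
If a diagram $D'$ contains $N$-cables of $k$ tripods with disjoint interiors, then $\deg H(D')\le s(D')-3Nk$.
\end{proposition}

We use the commuting Murphy elements $L_1=1$, $L_{n+1}=g_nL_ng_n$. In $L_{n+1}$ the last strand encircles the others, so $L_{n+1}$ commutes with $\HH_n$.

When $m=2$, the ring $r_i$ bounds a flat disk $\Delta_i$ which $u_i$ and $u_{i+1}$ each pierce once, in the same direction. So the box $\Delta_i\times I$ contains the 2-tangle $\tr(L_3)$. Write $L_3=g_2^2\cdot g_2^{-1}g_1^2g_2$. This shows that here, as in $M_2$, the ring is joined to the second strand by a clasp $g_2^2$, and its disk is pierced once by the first strand. Lengthening that clasp, we find that for general $m$ the box contains
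\begin{equation}\label{theta}
\Theta_m=\tr(g_2^{m-2}L_3).
\end{equation}
The {\em core} of the box is the arc in $\Delta_i$ joining the two punctures.

We first expand the cable of $\Theta_m$. Fix $N$. For $n\ge N$ let $\mathcal P_n\subset\HH_n$ be the subalgebra generated by the $g_i$ with $i\neq N$. Let $\mathcal M_n^d$ be the span of the elements $x\Lambda$, where $x\in\mathcal P_n$ and $\Lambda$ is a monomial of degree at most $d$ in $L_{N+1},\dots,L_n$. We have
$$L_{i+1}g_i=g_iL_i+\zeta L_{i+1},\qquad L_ig_i=g_i^{-1}L_{i+1},$$
and $g_i$ commutes with the other $L_j$. Hence $\mathcal M_n^d\mathcal M_n^{d'}\subset\mathcal M_n^{d+d'}$. Say that an element has {\em weight at most $r$} if it lies in $\sum_{e+2d\le r}a^e\mathcal M_n^d$. Weights add under multiplication.

\begin{lemma}\label{ring}
If $h\in\mathcal P_{3N}$, then $\tr^N(hL_{2N+1}\cdots L_{3N})$ has weight at most $N$. In particular, every $N$-cable of $\Theta_m$ is a $\mathbb Q(q)$-linear combination of terms $a^e\beta$, where $\beta$ is a braid word with $d$ letters $g_N$ and no letter $g_N^{-1}$, and $e\le N-2d$.
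\end{lemma}

For $m=2$ this is close to Morton's description of encircling operators by Murphy elements \cite{Mo2}.

\begin{proof}
For $j\ge1$ put $A_j^{(n)}=\tr(L_{n+1}^j)$ and $B_j^{(n)}=\tr(g_n^{-1}L_{n+1}^j)$. From $g_n^{-1}L_{n+1}=L_n(g_n^{-1}+\zeta)$ we get by induction
$$g_n^{-1}L_{n+1}^j=L_n^jg_n+\zeta\sum_{i=1}^{j-1}L_{n+1}^iL_n^{j-i}.$$
Take the trace of this identity, and of its product on the left with $g_n=g_n^{-1}+\zeta$. This gives
\begin{equation}\label{rec}
B_j^{(n)}=a^{-1}L_n^j+\zeta\sum_{i=1}^{j-1}A_i^{(n)}L_n^{j-i},\qquad
A_j^{(n)}=A_j^{(n-1)}+\zeta\sum_{i=1}^{j}B_i^{(n)}L_n^{j-i}.
\end{equation}
The element $A_j^{(N)}$ lies in $\mathcal P_N[a^{\pm1}]$ and has degree at most 1. By induction on $n$ and $j$, both $A_j^{(n)}$ and $B_j^{(n)}$ have weight at most $2j-1$ for $n>N$.

Now let $n>N$ and $y=a^ex\Lambda L_{n+1}^{j-1}$, where $x\in\mathcal P_{n+1}$ and $\Lambda$ is a monomial of degree $d$ not involving $L_{n+1}$. Since $\mathcal P_{n+1}=\mathcal P_n+\mathcal P_ng_n^{-1}\mathcal P_n$, the element $\tr(yL_{n+1})$ is a sum of terms $a^ex'A_j^{(n)}\Lambda$ and $a^ex'B_j^{(n)}x''\Lambda$ with $x',x''\in\mathcal P_n$. These have weight at most $e+2d+2j-1$. So the map $y\mapsto\tr(yL_{n+1})$ raises weight by at most one. Applying it $N$ times proves the first claim.

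The parallel $N$-cable of $L_3$ is $L_{2N+1}\cdots L_{3N}$ times a full twist on the last $N$ strands. This twist, the cable of $g_2$ and all inserted braids lie in $\mathcal P_{3N}$. Finally, each $L_i$ with $N<i\le2N$ lies in $\mathcal P_{2N}L_{N+1}\mathcal P_{2N}\subset\mathcal P_{2N}+\mathcal P_{2N}g_N\mathcal P_{2N}$. This gives the second claim.
\end{proof}

Next we move the three boxes into a position in which we can count Seifert circles.

\begin{lemma}\label{venn}
By an isotopy inside $v$ which preserves the writhe, we can arrange the following. The lobes bound horizontal disks $U_1,U_2,U_3$ at distinct heights. The lobes, and the strands in the three boxes, run around a common vertical axis in the same direction as $v$. The cores miss the interiors of the $U_i$.
\end{lemma}

\begin{proof}
Consider two lobes. Put their disks at different heights, with tangent projections, turning the core upright. The two strands are then antiparallel, and the positive normal of $\Delta_i$ is horizontal and perpendicular to them. Enlarge the disks so that their projections overlap. This creates two crossings of opposite signs, and the core can be slid to either of them. The bisectors of the oriented strands at these two crossings point in opposite directions. At one of the crossings, therefore, the bisector is the normal of $\Delta_i$. There the box is an ordinary box on two parallel strands next to the crossing. Exchanging the two heights reverses the normal, and so selects the other crossing.

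Order the heights of $U_1$ and $U_3$ so that their box goes to the crossing farther from $U_2$, and put $U_2$ at an intermediate height. Enlarge all three disks until their projections form a Venn diagram, and take the axis through its center. The core joining $U_1$ and $U_3$ stays away from $U_2$. Each other core joins consecutive heights, so it cannot meet the third disk.
\end{proof}

\begin{lemma}\label{lobe}
In an $N$-cabled tripod in this position, replace the contents of the $i$-th box by a braid word with $d_i$ letters $g_N$ and no letter $g_N^{-1}$. Put $e_i=d_{i-1}+d_i$ and $f=\sum_i\max(N-e_i,0)$. The resulting diagram equals $a^{-f}$ times a $\mathbb Q(q)$-linear combination of diagrams with $f$ fewer Seifert circles, which agree with it outside the cable of $v$.
\end{lemma}

\begin{proof}
Each letter $g_N$ is a half-twisted band along a core, joining the cables of two lobes. Fix a lobe with $e_i<N$, and number the strands of its cable from the outside in. After inserting canceling pairs of braids, we may assume that each of its $e_i$ bands is attached to strand 1 from the outside. From the foot back to the foot, the cable then reads $\beta_0t\beta_1t\cdots t\beta_{e_i}$. Here $\beta_j\in\HH_N$, and each $t$ stands for the attachment of a band and commutes with $g_2,\dots,g_{N-1}$.

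We claim that this is a linear combination of words $\beta Y\beta'$, where $\beta,\beta'$ are braids and $Y$ involves only the first $e_i$ strands. Suppose that $Y$ involves the first $j$ strands, and consider $\beta Y\beta't$. The braid $\beta'$ is a linear combination of elements $g_lg_{l-1}\cdots g_1y$ with $l\ge0$ and $y$ a word in $g_2,\dots,g_{N-1}$. Move $y$ past $t$ to the right, and move $g_l\cdots g_{j+1}$ past $Y$ to the left. What remains in the middle involves only $j+1$ strands. The claim follows by induction.

Slide $\beta$ and $\beta'$ through the cabled foot onto the cable of $v$. The inner $N-e_i$ strands now run undisturbed around $U_i$, whose interior meets nothing else. Shrink them across $U_i$ to the foot. There they form a negative curl of $N-e_i$ parallel strands, which equals $a^{-(N-e_i)}$ times a full twist. Do this for each lobe. Inside the cable of $v$ the diagram is still a closed braid around the axis, and it has $f$ fewer strands.
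\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Apply the three lemmas to one tripod, and consider a term with $d=d_1+d_2+d_3$. The term has lost $3N+f$ Seifert circles, of which $3N$ came from the rings. Its coefficient has degree at most $3N-2d-f$. So the sum of the degree of the coefficient and the number of Seifert circles has dropped by at least $2(d+f)$. Since $e_1+e_2+e_3=2d$, we have $f\ge3N-2d$. As $f\ge0$, it follows that $2d+2f\ge3N$. Repeat this for each tripod and apply Morton's inequality.
\end{proof}

\section{The self-linking number of a tripod}\label{s4}

Proposition \ref{upper} bounds the degree of an $N$-cable of $M_m$ by $4N$. We show that the bound is attained for $N=2$. Parity then gives more.

\begin{proposition}\label{lower}
For $m=2$, and for at least one $m\in\{3,5,7\}$, every transverse representative of the framed link $M_m$ has $\rho\ge5$.
\end{proposition}

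In this section $N=2$. Write $g=g_1$ and let
$$p=\frac{g+q}{q+q^{-1}}=\frac{g^{-1}+q^{-1}}{q+q^{-1}}\in\HH_2 .$$
Then $p^2=p$ and $gp=q^{-1}p$. A copy of $p$ on a 2-cable can be duplicated and slid along the cable. For $y_1,y_2,y_3\in\HH_4[a^{\pm1}]$ let $Z(y_1,y_2,y_3)$ be the value of $H$ on the parallel 2-cable of $M_m$, with the contents of the $i$-th box replaced by $(p\otimes p)y_i(p\otimes p)$. By Lemma \ref{lobe},
\begin{equation}\label{Zbound}
\deg Z(y_1,y_2,y_3)\le8-2f\qquad\mbox{for }y_i\in\mathcal M_4^{d_i}.
\end{equation}
Here $d_1+d_2+d_3+f\ge3$, with equality only if $d_1=d_2=d_3=1$.

Put $S=L_1+\dots+L_4$. By (\ref{rec}), a single negative ring around four strands equals $R=A_1^{(4)}=\delta+\zeta a^{-1}S$.

\begin{lemma}\label{five}
We have $\deg Z(R,R,R)=5$, and consequently $\deg Z(S,S,S)=8$.
\end{lemma}

\begin{proof}
The second statement follows from the first and (\ref{Zbound}). For the first we use the original planar diagram of $M_2$, with $v$ and the lobes doubled and the rings left single. It has 11 Seifert circles. Say that a term of a skein expansion has {\em depth at least $j$} if the degree of its coefficient plus its number of Seifert circles is at most $11-2j$. Terms of depth at least 4 have degree at most 3 and may be ignored.

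The clasp of a ring with a doubled lobe is $tg^2t=1+\zeta t+\zeta gtg$. Here $t$ is a negative crossing between the ring and the outer circle of the lobe, and $g$ is one between the two circles of the lobe. Between two copies of $p$ this becomes $1+\zeta(1+q^{-2})t$. Expand all six clasps in this way, and call each remaining $t$ an attachment.

The doubled foot is $g_2g_1g_3g_2$, where strands 1, 2 belong to $v$ and strand 4 is the inner circle of the lobe. Slide all copies of $p$ onto $v$, except that a lobe with two attachments keeps one between them. Expand that copy in terms of $1$ and $g^{-1}$. There are four kinds of lobes.

(a) A lobe with no attachment is a doubled negative curl. Removing it adds 2 to the depth.

(b) In a lobe with one attachment the inner circle is a negative curl. Removing it adds 1.

(c) The same holds for a lobe with two attachments and $1$ between them.

(d) In a lobe with two attachments and $g^{-1}$ between them, the inner circle bounds a bigon with crossings of opposite signs. A Reidemeister II move splits the lobe into two circles side by side. Each has one attachment and one of the two crossings $g_2$. The depth does not change.

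A ring with one attachment is a negative curl and adds 1 to the depth. For a ring with two attachments, apply the skein relation to one of them. Smoothing leaves a negative curl. Switching allows a Reidemeister II move which removes the ring and merges its two neighboring circles. Either way the depth rises by 1, provided that the neighbors are distinct. They can coincide only for the last ring when all lobes are of kind (c), and by then the depth is 5.

If $n$ rings have attachments, the lobes contribute at least $6-2n$, so the depth is at least $6-n$. It is therefore at least 4, unless $n=3$ and all lobes are of kind (d).

Up to a nonzero factor in $\mathbb Q(q)$, this one remaining term is the closure of $(g\,\Gamma(p))^3$. Here $\Gamma(h)$ is $h\in\HH_2$ together with a chain of three circles and four negative crossings, whose ends are attached to the second strand before and after $h$. The skein relation at a middle crossing of the chain gives $\Gamma(h)=\tr(g_2hg_2)+\zeta a^{-3}h$. Since $\tr(g_2^2)=\delta+\zeta a^{-1}$ and $\tr(g_2g_1g_2)=a^{-1}g_1^2$, we get $\Gamma(p)=q\delta/(q+q^{-1})$ plus terms of negative degree. The closure of $g^3=\zeta+(1+\zeta^2)g$ has degree 2. So the term has degree $3+2=5$.
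\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Put $p$ on each component of the parallel 2-cable of $M_m$. By Lemma \ref{ring}, each box contains an element $\sum_{d\ge0}a^{2-2d}y_d$ with $y_d\in\mathcal M_4^d$. Only even powers of $a$ occur because two strands have been closed. Between two copies of $p\otimes p$ the space $\mathcal M_4^1$ has the basis $1,S$, so $y_1$ may be replaced by $c_mS$ plus a scalar. By (\ref{Zbound}) and Lemma \ref{five}, the value of $H$ has degree 8 if $c_m\neq0$.

For $m=2$ the box is a nonzero multiple of
$$\tr^2\big((g_5^{-1}+q^{-1})L_6L_5\big)=q^{-1}R^2+q^{-2}a^{-1}A_2^{(4)}.$$
By (\ref{rec}), the leading term of $A_2^{(4)}$ is $(a/z)(1+z^2S)$. Hence $c_2$ is a nonzero multiple of $-2q^{-1}+q^{-2}z=-q^{-1}-q^{-3}$, and $c_2\neq0$.

By (\ref{theta}), $c_m$ is the value at $X^{m-2}$ of a fixed linear functional on the algebra $(p\otimes p)\HH_4(p\otimes p)$, where $X$ is the doubled negative crossing. This algebra is commutative of dimension three, with characters indexed by the partitions $(4)$, $(3,1)$, $(2,2)$. In it $X^2$ is a scalar multiple of the full twist on four strands. The three partitions have the distinct content sums $6,2,0$, so $X^2$ has three distinct eigenvalues. Thus $X,X^3,X^5$ span the algebra. The functional is nonzero because $c_2\ne0$, so $c_m\neq0$ for some $m\in\{3,5,7\}$.

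Since $p$ is a combination of braids, $c_m\neq0$ implies that some 2-cable of $M_m$ has degree at least 8. A thin 2-cable of a transverse link is transverse, with twice the value of $\rho$. By (\ref{trMFW}) we get $\rho\ge4$. As $s(M_m)=7$ is odd, $\rho\ge5$.
\end{proof}

\section{Conway spheres in transverse links}\label{s5}

A tangle which is visible in a diagram of $L$ may lie in a very distorted position in a minimal braid. In this section we measure that distortion.

Let $G$ be the group of mapping classes of the boundary sphere of a box which preserve the two entry points, and the two exit points, as sets. It acts on 2-tangles by attaching a collar. It contains multiplication by $\sigma=\sigma_1$ on either side. It also contains the full twist of the two right-hand ends, which we write as
$$J(Y)=\tr(\sigma_2^2\,Y\sigma_2^{-1}).$$
A word in these operations acts on framed tangles, and linearly on $\HH_2[a^{\pm1}]$. A direct calculation gives $J(1)=a$ and $J(g)=a^{-1}\sigma$.

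\begin{lemma}\label{collar}
Every element of $G$ is represented by a word $\varphi$ for which there is an integer $d\ge0$ with the following properties.
\begin{enumerate}
\item The diagram $\varphi(Y)$ has $d$ more closed Seifert circles than $Y$, and $\varphi(1)=\tr^d(\beta)$ for a $(d+2)$-braid $\beta$.
\item $\max\{\deg\varphi(1),\deg\varphi(g)\}=d$.
\item If the leading coefficient of $Y$ is not a multiple of a power of $\sigma$, then $\deg\varphi(Y)=\deg Y+d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The mapping class group of the four-punctured sphere acts on the slopes of rational tangles through $PSL_2(\mathbb Z)$, with kernel $(\mathbb Z/2)^2$. Give $\sigma^n$ the slope $n$. Then $\sigma$ acts by $x\mapsto x+1$ and $J$ by $x\mapsto x/(2x+1)$. These generate the image $\Gamma_0(2)/\{\pm1\}$ of $G$. The only nontrivial element of the kernel lying in $G$ is conjugation by $\sigma$. Hence our operations generate $G$. Moreover $J\sigma^{-1}$ has order two on slopes. So a word with the least number $d$ of letters $J^{\pm1}$ can be chosen to contain no $J^{-1}$, and the total exponent of $\sigma$ between two consecutive letters $J$ is then never $-1$. Each letter $J$ adds one closed strand, which gives (1).

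Let $\pi$ be the projection of $\HH_2$ with $\pi(1)=1$ and $\pi(g)=0$. Since $\HH_2$ is commutative,
$$\varphi=a^d\,\sigma^{n_0}\pi\sigma^{n_1}\pi\cdots\pi\sigma^{n_d}+\mbox{lower terms},\qquad n_1,\dots,n_{d-1}\neq-1 .$$
The ratio of the two eigenvalues of $\sigma^n$ is $(-q^2)^n$, so $\pi(\sigma^n)=0$ only for $n=-1$. Statements (2) and (3) follow.
\end{proof}

The next lemma follows the way Etnyre and Honda \cite{EH} cut Legendrian knots along convex spheres. We use two standard results. By Giroux \cite{Gi}, a sphere in $(S^3,\xi)$ becomes convex after a small perturbation, and its dividing set is then one circle. Any singular foliation divided by this circle can be made the characteristic foliation, by an isotopy transverse to the contact vector field. By Eliashberg \cite{El}, a tight contact structure on a ball is determined, up to isotopy fixing the boundary, by the characteristic foliation of the boundary.

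\begin{lemma}\label{sphere}
Let $\LL$ be a transverse representative of a framed link $L$ which contains 2-tangles $T_1,\dots,T_k$ in disjoint balls. Then there are words $\varphi_i$ as in Lemma \ref{collar}, integers $\rho_i$, and a framed transverse link $\LL_0$ with $k$ boxes containing trivial 2-braids, such that $L$ is obtained from $\LL_0$ by inserting $\varphi_i(T_i)$ in the $i$-th box, and:
\begin{enumerate}
\item $\rho(\LL)=\rho(\LL_0)+\sum\rho_i$.
\item For every 2-braid $\beta$, the closure of $\varphi_i(T_i)\beta$ has a transverse representative with $\rho=\rho_i+2$.
\item Every $N$-cable of $\LL_0$, with arbitrary $2N$-braids inserted in the boxes, has a transverse representative with $\rho=N\rho(\LL_0)$.
\item If $\beta$ is a $(d+2)$-braid, then $\LL_0$ with $\tr^d(\beta)$ inserted in a box has a transverse representative with $\rho=\rho(\LL_0)+d$.
\end{enumerate}
\end{lemma}

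\begin{proof}
In cylindrical coordinates $(r,\vartheta,h)$ with $\xi=\ker(dh+r^2d\vartheta)$, let $\mathcal U$ consist of two concentric circles in the plane $h=0$. Let $B^*$ be a small coordinate box meeting each circle in an arc. The closure $B_0$ of $S^3\setminus B^*$ is our model box, and it contains a trivial 2-braid. Any braid can be inserted transversely along parallel arcs in this plane, since the strands may move freely in $r$ and need to move only slightly in $h$.

Consider $\partial B_0$, or the boundary of one of the given balls $B_i$. Make its four intersection points with the link radial singularities of the characteristic foliation. They are positive at the exits and negative at the entries. Make the sphere convex, and adjust the link near these points so that it follows the contact vector field. In each case the dividing circle separates the two exits from the two entries. By Giroux's theorem, applied relative to neighborhoods of the four points, we can isotope $\partial B_i$ so that it is identified with $\partial B_0$ by a diffeomorphism respecting the foliations and these points. The isotopy is transverse to the flow lines, so it creates no new intersections with $\LL$.

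By Eliashberg's theorem this identification extends to a contactomorphism $B_i\to B_0$. As an identification of $B_i$ with a box, it differs from the given one by an element $\varphi_i$ of $G$. After pushing twists of the framing out of the ball, it carries $\LL\cap B_i$ to the framed tangle $\varphi_i(T_i)$.

Define $\LL_0$ by replacing each $\LL\cap B_i$ by the copy of $\mathcal U\cap B_0$. Define $\LL_i$ by replacing $\mathcal U\cap B_0$ in $\mathcal U$ by the copy of $\LL\cap B_i$. After smoothing corners these are transverse links. Put $\rho_i=\rho(\LL_i)-2$. A nowhere vanishing section of $\xi$ over a ball is unique up to homotopy. So both exchanges alter the number of turns of the framing by the same amount, in opposite directions. Since $\rho(\mathcal U)=2$, this proves (1).

For (2), insert $\beta$ in $\LL_i\cap B^*$. For (3), take a thin cable and insert the braids in the copies of $B_0$. For (4), add $d$ larger concentric circles to $\mathcal U$, missing $B^*$, and insert $\beta$ away from $B^*$. The part of this closed braid in $B_0$ is $\tr^d(\beta)$, and it contributes $d$ more to $\rho$ than $\mathcal U\cap B_0$ does.
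\end{proof}

\section{The main theorems and their proofs}\label{s6}

\begin{definition}{\em
The 2-tangle $T(n)$ is the following diagram. Start with two upward Seifert arcs $x$ and $y$, and place mutually unnested circles $v_0,v_1,\dots,v_n$ and $u$ between them. Join each $v_j$ to $x$ by two positive crossings and to $u$ by two positive crossings. Join $u$ to $y$ by two positive crossings. For $j\ge1$, fill $v_j$ with a tripod with $m=2$, placing at least one foot on each of the two arcs of $v_j$ between its clasps. Put $T=T(4)$.}
\end{definition}

Crossings on one side of a Seifert circle of $T(n)$ have one sign and those on the other side have the opposite sign. So $T(n)$ and the closure of $T(n)\sigma^2$ are alternating. This closure is a reduced prime diagram. Indeed, its positive crossings form a 2-connected Seifert graph, so do the crossings of each tripod, and the two kinds of crossings interlace along each $v_j$ with $j\ge1$.

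Theorem \ref{main} rests on the following result, in which $L$ need not be alternating.

\begin{theorem}\label{local}
If a link $L$ contains $k$ copies of $T$ in disjoint balls, then $\bc(L)\le b(L)-k$.
\end{theorem}

\begin{proof}
Frame $L$ so that the copies of $T$ have the blackboard framing. Let $\LL$ be any transverse representative and apply Lemma \ref{sphere}. Fix $i$, write $\varphi=\varphi_i$, and let $d$ be as in Lemma \ref{collar}.

{\em Step 1: $\rho_i\ge d+20$.} The tangle $T$ contains four disjoint closed sublinks $M_2$. Deleting them leaves $T(0)$. Deleting also the two zero-framed unknots $v_0$ and $u$ leaves the trivial braid. In any transverse representative each $M_2$ has $\rho\ge5$ by Proposition \ref{lower}, and each of the unknots has $\rho\ge1$ by (\ref{trMFW}). Apply (\ref{trMFW}) to the remaining sublinks of the links in Lemma \ref{sphere}(2). Lemma \ref{dual} then gives
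$$\rho_i\ge20+\deg\varphi(T(0)),\qquad \rho_i\ge22+\deg\varphi(1).$$
If $\deg\varphi(1)\ge d-2$ we are done. Otherwise $\deg\varphi(g)=d$ by Lemma \ref{collar}(2). Expand the three clasps of $T(0)$ by $\sigma^2=1+z\sigma$. Every term in which a clasp is replaced by 1 is a multiple of the trivial braid. The remaining term is $z^3$ times a chain of three positive crossings, which equals $g$ plus a multiple of the trivial braid. So $T(0)=\lambda+z^3g$ for a scalar $\lambda$. Here $\deg\lambda\le2$ by Lemma \ref{dual} and Morton's inequality. Hence $\deg\lambda\varphi(1)<d$ and $\deg\varphi(T(0))=d$, as required.

{\em Step 2.} The diagram $\varphi(T)$ has $d+30$ closed Seifert circles and four tripods. By Proposition \ref{upper} and Lemma \ref{dual}, each of its $N$-cables is a linear combination of $2N$-braids whose coefficients have degree at most
$$N(d+30-12)\le N(\rho_i-2).$$

Now let $L'$ be an $N$-cable of $L$, and expand it in this way in all $k$ boxes. By (\ref{trMFW}) and parts (3) and (1) of Lemma \ref{sphere},
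$$\deg H(L')\le N\rho(\LL_0)+\sum_iN(\rho_i-2)=N(\rho(\LL)-2k).$$
Lemma \ref{gap} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{local}, it suffices to find linearly many disjoint copies of $T$. We use the usual counting argument for pattern theorems; compare \cite{BGR}.

The projection of a reduced prime diagram is a 4-regular 4-edge-connected graph on the sphere. This property is preserved when a vertex is replaced by the complement of a vertex in another such graph. In particular it is preserved when a small circle is drawn around a crossing. In the closure of $T\sigma^2$, draw a circle around a crossing of $\sigma^2$, and then a second circle around one of the four new crossings. Make the result alternating without changing $T$. Remove a neighborhood of a crossing between the two new circles, and forget the orientations. We obtain a tangle $\widetilde T$ containing $T$, in which every component meeting $T$ is closed. Let $t+1$ be its number of crossings. Any crossing of a reduced prime alternating diagram can be replaced by $\widetilde T$, suitably rotated, to give another such diagram.

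We count rooted diagrams, which affects probabilities only by a factor $O(c)$. Their number $A_c$ is proportional to the number $2(3c-3)!/(c!\,(2c-1)!)$ of rooted nonseparable planar maps with $c$ edges \cite{Tu}. Hence $A_{c+1}\le\frac{27}{4}A_c$. A copy of $\widetilde T$ is determined by the position of one half-edge. So there is a constant $C$ such that each copy shares crossings with at most $C$ copies, itself included.

Let $j=\lceil\eta c\rceil$ for a small $\eta>0$, and let $B_c$ count the rooted diagrams with fewer than $j$ copies of $\widetilde T$. In such a diagram replace $j$ crossings, other than the root, by $\widetilde T$. The result has at most $(C+1)j$ copies. Specifying which of them were inserted recovers the original diagram and the chosen crossings. Thus
$$B_c\binom{c-1}{j}\le2^{(C+1)j}A_{c+tj},\qquad\mbox{so}\qquad
\frac{B_c}{A_c}\le\left(\frac{2^{C+1}(27/4)^t\,j}{c-1}\right)^j .$$
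For small $\eta$ this decays exponentially in $c$. Every other diagram contains at least $j/C$ disjoint copies of $\widetilde T$. In each of them, the components meeting $T$ receive the required orientations with a fixed positive probability, independently of the other copies. By Chernoff's inequality a fixed positive fraction of the copies is correctly oriented, except with exponentially small probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{knots}]
Let $m\in\{3,5,7\}$ be as in Proposition \ref{lower}. Arrange mutually unnested circles $v_1,\dots,v_k,u$ in a cycle, which has even length. Join $v_j$ to $v_{j+1}$ by one positive crossing for $j<k$. Join $u$ to $v_1$ by two positive crossings and to $v_k$ by three. Fill each $v_j$ as in $M_m$, with feet on both of its arcs between the positive crossings leading to its two neighbors. As before, the resulting diagram $D$ is reduced, prime and alternating. It has $7k+1$ Seifert circles and at most $31k+4$ crossings. It represents a knot $K$, which is prime by \cite{Me}.

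Deleting $u$ and its five crossings leaves a diagram $D_0$ of the connected sum of $k$ copies of $M_m$, joined by nugatory positive crossings. Every Legendrian representative of a connected sum of knots is a Legendrian connected sum \cite{EH}. Consequently the maximal self-linking number plus one is additive under connected sum. By Proposition \ref{lower}, every transverse representative of $D_0$ has $\rho\ge5k$.

The circle $u$ lies in a box containing the mirror image of $\Theta_3$, namely
$$Y=\tr(\sigma_2^2\sigma_1^2\sigma_2)=a(1+z^2)(1+\sigma^2)+\mbox{lower terms}.$$
Replacing $Y$ by the trivial braid turns $D$ into $D_0$. The ratio of the eigenvalues of $1+\sigma^2$ is $q^2$, which is not a power of $-q^2$. So Lemma \ref{collar}(3) applies to $Y$.

Let $\LL$ be a transverse representative of $D$, and apply Lemma \ref{sphere} to this box. Part (2), together with (\ref{trMFW}) and Lemma \ref{dual}, gives $\rho_1\ge\deg\varphi_1(Y)=d+1$. Part (4), applied to $\varphi_1(1)$, gives $\rho(\LL_0)+d\ge5k$. Hence $\rho(\LL)\ge5k+1$. By Proposition \ref{upper}, every $N$-cable of $D$ has degree at most $N(4k+1)\le N(\rho(\LL)-k)$. Now apply Lemma \ref{gap}.
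\end{proof}

\section{Further discussions}\label{s7}

Theorem \ref{local} compares $\bc$ with the braid index without computing either. In the simplest examples the braid index can be found exactly.

\begin{proposition}
The closure $D_n$ of $T(n)\sigma^2$ is a prime alternating link with $b(D_n)=6n+4$ and $\bc(D_n)\le\frac{11}{2}n+4$.
\end{proposition}

\begin{proof}
We have $s(D_n)=7n+4$. The bound on $\bc$ follows from Proposition \ref{upper} and Morton's inequality. Rerouting a strand at one foot of each tripod removes $n$ Seifert circles \cite{MP,DHL}, so $b(D_n)\le6n+4$.

Conversely, a closed $b$-braid representing $D_n$ and its mirror image give transverse representatives of $D_n$ and of its mirror image, whose values $\rho$ and $\rho'$ add up to $2b$. The link is the union of $n$ sublinks $M_2$ and the sublink $D_0=\widehat{T(0)\sigma^2}$. Each $M_2$ contributes at least 5 to $\rho$. It contributes at least 7 to $\rho'$, by Bennequin's inequality $\slk\le-\chi$ applied to the Seifert surface of its positive mirror diagram \cite{Be}. The sublink $D_0$ has $\mathrm{MFW}(D_0)=4$ by \cite{DHL}, so it contributes at least 8 to $\rho+\rho'$. Hence $2b\ge12n+8$.
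\end{proof}

Thus the Murasugi--Przytycki moves are optimal for $D_n$, although no cable can certify this once $n\ge2$.

The number $3/2$ has a simple meaning. Any two feet of a tripod make up half of a 4-cycle in the Seifert graph, which is why only one of them can be used to remove a Seifert circle. But each foot can be used ``one half of a time'', and Proposition \ref{upper} says that cables cannot tell the difference. Define the fractional index $\mathrm{ind}^*(D)$ as the maximum of $\sum x_e$ over weights $0\le x_e\le1$ on the crossings, subject to the condition that every cycle of $2l$ crossings in the Seifert graph has weight at most $l-1$. It is natural to ask whether $\bc(L)=s(D)-\mathrm{ind}^*(D)$ for every alternating diagram $D$ of $L$. If so, cabling computes exactly the linear relaxation of the Murasugi--Przytycki formula.

\end{document}
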